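\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\eps{{\varepsilon}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\Norm{{\rm Norm}}

\begin{document}

\title{Fractional parts of powers of almost all real algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eps>0$. We prove that the distance from $\alpha^n$ to the nearest integer exceeds $\alpha^{-\eps n}$ for every $n\ge n_0$ and for all but an arbitrarily small proportion of the real algebraic numbers $\alpha>1$ of given degree, ordered by size. The integer $n_0$ is effectively computable and independent of $\alpha$. We also sharpen the known effective bound for every unit of degree at least $3$ and, further, for every Salem number.
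\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from a real number $x$ to $\Z$. We are concerned with lower bounds for $\|\alpha^n\|$, where $\alpha>1$ is a real algebraic number. The best possible exponential bound was found by Mahler \cite{Mah57} for rational $\alpha$ and by Corvaja and Zannier \cite{CZ04} in general.

\begin{theorem}\label{CZ}
Let $\alpha>1$ be a real algebraic number, no power of which is an integer or a Pisot number. For every $\eps>0$, there is $n_0$ such that $\|\alpha^n\|>\alpha^{-\eps n}$ for $n\ge n_0$.
\end{theorem}

The proofs rest on Ridout's theorem and on the Subspace Theorem, and give no value for $n_0$. The effective results are far weaker. Let $a_dT^d+\cdots+a_0$, with $a_d>0$, be the minimal polynomial of $\alpha$ over $\Z$, let $\alpha_1=\alpha,\alpha_2,\ldots,\alpha_d$ be its roots, and put
$$
C(\alpha)=a_d\prod_{i=2}^d\max\{\alpha,|\alpha_i|\}.
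$$
Liouville's argument gives $\|\alpha^n\|\ge 3^{1-d}C(\alpha)^{-n}$ whenever $\alpha^n\notin\Z$. Using linear forms in logarithms, Baker and Coates \cite{BaCo75} improved this for rational numbers, and Bugeaud \cite{Bu22} did so in every degree.

\begin{theorem}\label{Bug}
Let $\alpha>1$ be a real algebraic number, no power of which is an integer or a quadratic Pisot unit. There are effectively computable $\tau=\tau(\alpha)>0$ and $n_0=n_0(\alpha)$ such that $\|\alpha^n\|\ge C(\alpha)^{-(1-\tau)n}$ for $n\ge n_0$.
\end{theorem}

The value of $\tau$ obtained in this way is tiny. Larger values are known for special numbers, such as $3/2$ \cite{Beu81,Zu07}, and Bennett \cite{Be93a,Be93b} constructed, for every $\tau<1$, a set of rational numbers, dense in $(1,+\infty)$, for which this $\tau$ is admissible. See \cite[Section 2.5]{BuB} for a survey.

Our aim is to show that, for most algebraic numbers, the bound of Theorem \ref{CZ} itself holds with an effective $n_0$. Write $\alpha=\theta/b$, where $\theta$ is an algebraic integer and the positive integer $b$ is as small as possible. The \emph{size} of $\alpha$ is the maximum of $b$ and of the moduli of the conjugates of $\theta$. For a rational number, this is the usual height.

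\begin{theorem}\label{Main}
Let $d\ge1$ be an integer and let $\eps,\eta$ be positive real numbers. There are effectively computable $n_0$ and $H_0$, depending only on $d,\eps,\eta$, with the following property. For every $H\ge H_0$, a proportion at least $1-\eta$ of the real algebraic numbers $\alpha>1$ of degree $d$ and size at most $H$ satisfy
$$
\|\alpha^n\|>\min\{\alpha,2\}^{-\eps n},\quad\hbox{for every $n\ge n_0$.}
$$
\end{theorem}

We have $C(\alpha)\ge\min\{\alpha,2\}$ when $\alpha\notin\Z$. Hence, for these numbers, Theorem \ref{Bug} holds with $\tau=1-\eps$ and with an $n_0$ independent of $\alpha$. We deduce Theorem \ref{Main} from a more precise statement, in which the numerator is arbitrary and only the denominator varies.

\begin{theorem}\label{Quant}
Let $d\ge1$ be an integer, $0<\eps\le1$ and $B\ge2$. There are effectively computable positive numbers $c_1,c_2$, depending only on $d,\eps,B$, with the following property. Let $X\ge3$ and $N\ge1$. Let $\theta\le BX$ be a real algebraic integer of degree $d$ whose conjugates have modulus at most $X^B$. Then all but at most
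$$
c_1X\bigl(\e^{-\eps N}+(\log X)^{-c_2}\bigr)
$$
of the integers $b$ with $X\le b<\theta$ satisfy
$$
\|(\theta/b)^n\|>\e^{-\eps n},\quad\hbox{for every $n\ge N$.}
$$
\end{theorem}

The term $\e^{-\eps N}$ cannot be improved. Indeed, if $\theta\ge2X$ and $X$ is large in terms of $N$, then the single exponent $n=N$ already excludes $\gg X\e^{-\eps N}$ values of $b$.

One would like Theorem \ref{CZ} to be effective for every $\alpha$, and we do not prove this. Our argument counts the exceptional numbers but does not locate them, so it says nothing about a prescribed number such as $3/2$. When $d\ge2$, it does not cover the ordering by Weil height, and it gives no information on algebraic integers. Our last result, whose proof is independent, applies to individual numbers.

\begin{theorem}\label{Units}
Let $\alpha>1$ be a real algebraic number of degree $d\ge3$. There are effectively computable $n_0$ and $c$, depending only on $\alpha$, such that the following holds for $n\ge n_0$.

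{\rm (i)} If $|a_0|<\alpha$, in particular if $\alpha$ is a unit, then
$$
\|\alpha^n\|\ge3^{-d}\,\bigl(C(\alpha)/\alpha\bigr)^{-n}.
$$

{\rm (ii)} If $\alpha$ is a Salem number, then
$$
\|\alpha^n\|\ge n^{-c}\,\alpha^{-(d/2-2)n}.
$$
\end{theorem}

Thus every $\tau<\log\alpha/\log C(\alpha)$ is admissible in Theorem \ref{Bug} in case (i). In case (ii) we have $C(\alpha)=\alpha^{d-1}$, and every $\tau<(d+2)/(2d-2)$ is admissible. For $d=4$, assertion (ii) is a direct consequence of Baker's theorem.

The proof of Theorem \ref{Quant} combines two facts. First, a short interval contains only boundedly many denominators $b$ that fail at nearly the same exponent $n$ (Proposition \ref{Short}). This is shown by Thue's method, with Pad\'e-type approximations to binomial functions; such approximations were introduced in this subject by Beukers \cite{Beu81}. Second, if the denominators differ only by small prime factors, then all the exponents at which they fail lie in a few intervals (Proposition \ref{Long}). Here we follow Schmidt's proof of the Subspace Theorem with the auxiliary polynomial of Faltings and W\"ustholz \cite{FW94}, as Evertse and Ferretti \cite{EF13} do. Evertse \cite[Section 6]{Ev10} observed that this polynomial can handle solutions of different types, and Stephan \cite{St26} used this to prove interval results for families of weights. Proposition \ref{Long} is of the same kind. We prove it directly, since we need uniformity in $\theta$ and a polynomial dependence on the number of primes. The two facts can be used together because almost every integer has a large divisor composed of comparatively small primes.

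\section{Proofs}

Let $h$ denote the absolute logarithmic Weil height. The height of a nonzero vector is that of the corresponding projective point, and the height of a linear equation, or of the hyperplane it defines, is that of its vector of coefficients. For every prime $p$, we fix an extension of $|\cdot|_p$ to the algebraic numbers. An integer is $y$-\emph{smooth} if its prime factors are at most $y$.

Until the end of the proof of Theorem \ref{Quant}, we keep its notation. Unless otherwise indicated, all constants are effectively computable and depend only on $d,\eps,B$. We may assume that $X$ is large. A pair of positive integers $(b,n)$ is called \emph{exceptional} if
$$
X\le b<\theta\quad\hbox{and}\quad\|(\theta/b)^n\|\le\e^{-\eps n}.
$$
Note that $1<\theta/b\le B$ in this case.

We use Siegel's lemma in the form due to Bombieri and Vaaler; see \cite[Theorem 2.9.19]{BG06}.

\begin{lemma}\label{Siegel}
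Consider $M$ homogeneous linear equations of height at most $h_0$, with coefficients in a number field of degree $f$, in $U\ge2fM$ unknowns. They have a nonzero solution in rational integers of absolute value at most $\sqrt U\,\e^{h_0}$.
\end{lemma}

\begin{proposition}\label{Short}
There are positive constants $\ell$, $c_3$ and $\kappa<1/4$ with the following property. Let $b'$, $E\ge c_3$ and $n\ge c_3\log X$ be positive integers. Then fewer than $\ell$ integers $u$ in $(E,E+E^\kappa]$ are such that $(b'u,n')$ is exceptional for some $n'$ in $[n,(1+\kappa/\log X)n]$.
\end{proposition}

\begin{proof}
Put $\ell_0=\lceil16(1+\eps^{-1}\log 2B)\rceil$ and $\ell=2d\ell_0$. We take $\kappa$ small, and then $c_3$ large in terms of $\kappa$. In this proof the implied constants do not depend on $\kappa$.

Suppose that $(b'u_i,n_i)$, $1\le i\le\ell$, are exceptional pairs as in the statement, with distinct $u_i=E+t_i$. Since $E<BX$, the choice of $c_3$ ensures that $E^{-\kappa}\le\kappa$ and that $\log n$, $\log E$ and $n/\log E$ are at most $\kappa n$. Put
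$$
\gamma=\frac{\theta}{b'E},\qquad w_i=\gamma^{n_i-n},\qquad F_i(z)=(1+t_iz)^{-n_i},\qquad\zeta=\frac1E.
$$
Then $1<\gamma\le2B$ and $h(\gamma)\ll\log X$, so that $h(w_i)$ and $\log w_i$ are $O(\kappa n)$. By assumption, there are positive integers $A_i$ with
\begin{equation}\label{approx}
|A_i-\gamma^nw_iF_i(\zeta)|\le\e^{-\eps n}.
\end{equation}
Set $J=\lfloor\eps n/(8\ell\log E)\rfloor$, $L=\ell J$ and $M=\ell_0L$. Then
\begin{equation}\label{param}
\e^{\eps n/16}\le E^L\le\e^{\eps n/8},\qquad E^M\ge(2B)^n\e^{\eps n},\qquad M\log E\ll n.
\end{equation}

On the disc $|z|\le E^{-2\kappa}$ we have $|t_iz|\le\kappa$, hence $|F_i(z)|^{\pm1}\le\e^{O(\kappa n)}$. By Cauchy's inequality, the first $M$ Taylor coefficients of $F_i$ at $0$ are integers of absolute value at most $\e^{O(\kappa n)}$. Since $\ell L=2dM$, Lemma \ref{Siegel} gives polynomials $P_1,\ldots,P_\ell\in\Z[z]$, not all zero, of degree less than $L$ and with coefficients bounded by $\e^{O(\kappa n)}$, such that
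$$
R(z)=\sum_{i=1}^\ell w_iP_i(z)F_i(z)
$$
vanishes at $0$ to order at least $M$. Schwarz's lemma yields $|R(z)|\le E^{-M}\e^{O(\kappa n)}$ for $|z|\le2/E$. Now consider
$$
G(z)=\sum_{i=1}^\ell A_iP_i(z)\frac{F_i(z)}{F_i(\zeta)}.
$$
By \eqref{approx} and \eqref{param}, both $|G-\gamma^nR|$ and $|\gamma^nR|$ are at most $\e^{-\eps n+O(\kappa n)}$ for $|z|\le2/E$. Thus the $j$-th Taylor coefficient $G_j$ of $G$ at $\zeta$ satisfies $|G_j|\le E^j\e^{-\eps n+O(\kappa n)}$. On the other hand,
$$
G(\zeta+s)=\sum_{i=1}^\ell A_iP_i(\zeta+s)(1+t_iEs/u_i)^{-n_i},
$$
so that $E^L(u_1\cdots u_\ell)^jG_j$ is a rational integer. For $j\le J$ its absolute value is at most $E^{4L}\e^{-\eps n+O(\kappa n)}$, which is less than $1$ if $\kappa$ is small. Therefore $G$ vanishes at $\zeta$ to order greater than $J$.

Renumber so that the nonzero $P_i$ are $P_1,\ldots,P_r$. As $L<n_i$, the function $P_iF_i$ has a pole at $-1/t_i$, and it has no other pole. Hence $P_1F_1,\ldots,P_rF_r$ are linearly independent and their Wronskian is nonzero. For $0\le j<r$, write $(P_iF_i)^{(j)}=(1+t_iz)^{-n_i-r}Q_{ij}$. Then $W=\det(Q_{ij})$ is a nonzero integer polynomial with coefficients bounded by $\e^{O(\kappa n)}$. Since $G$ is a nontrivial linear combination of the $P_iF_i$, the polynomial $W$ vanishes at $\zeta$ to order at least $J-\ell$. By Gauss's lemma, $E^{J-\ell}$ divides its leading coefficient. We get
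$$
\frac{\eps n}{16\ell}\le J\log E\ll\kappa n,
$$
which is false if $\kappa$ is small enough.
\end{proof}

We turn to exponents that are far apart. The next statement is a form of a classical lemma of Davenport.

\begin{lemma}\label{Dav}
Let $g_1,\ldots,g_\nu$ be a basis of a complex vector space and $M_1,\ldots,M_\nu$ a basis of its dual. Assume that $|M_i(g_j)|\le\lambda_j$ for all $i,j$, where $\lambda_1\le\cdots\le\lambda_\nu$. After a permutation of the $M_i$, there are vectors $g'_j\in g_j+\sum_{l<j}\Z[\ii]g_l$ such that $|M_i(g'_j)|\ll_\nu\min\{\lambda_i,\lambda_j\}$ for all $i,j$.
\end{lemma}

\begin{proof}
We argue by induction, the case $\nu=1$ being trivial. On the span $V$ of $g_1,\ldots,g_{\nu-1}$ the forms satisfy a linear relation. After a permutation, it reads $M_\nu=\sum_{i<\nu}\xi_iM_i$ with $|\xi_i|\le1$. The induction hypothesis applied to $V$ and $M_1,\ldots,M_{\nu-1}$ gives $g'_1,\ldots,g'_{\nu-1}$, and the relation gives $|M_\nu(g'_j)|\ll_\nu\lambda_j$. Choose complex numbers $z_j$ such that $M_1,\ldots,M_{\nu-1}$ vanish at $g_\nu+\sum_{j<\nu}z_jg'_j$, and define $g'_\nu$ by rounding the $z_j$ to Gaussian integers. Then $|M_i(g'_\nu)|\ll_\nu\lambda_i$ for $i<\nu$. This also holds for $i=\nu$, since $M_\nu-\sum\xi_iM_i$ takes the same value at $g_\nu$ and $g'_\nu$.
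\end{proof}

Let $\theta_1=\theta,\ldots,\theta_d$ be the conjugates of $\theta$ and $\Delta$ its discriminant, so that $1\le|\Delta|\le X^{O(1)}$. Define linear forms in $v=(v_0,\ldots,v_d)$ by
$$
Y_0=v_0,\qquad Y_j=Z_j=v_1+v_2\theta_j+\cdots+v_d\theta_j^{d-1}\quad(1\le j\le d),\qquad Z_0=Y_0-Y_1.
$$
For $I\subset\{0,\ldots,d\}$, the subscript $I$ denotes the exterior product of the vectors or forms, or the ordinary product of the numbers, indexed by $I$. We identify $\bigwedge^q\Z^{d+1}$ with $\Z^\nu$, where $\nu=\binom{d+1}q$.

\begin{lemma}\label{Hyp}
Let $(b,n)$ be an exceptional pair with $n\ge(\log X)^2$ and
\begin{equation}\label{bigheight}
h(\theta/b)\ge\tfrac18\log X.
\end{equation}
Let $S$ be a finite set of primes containing the prime divisors of $b\,\Norm(\theta)$. There are $q\in\{1,\ldots,d\}$, real numbers $c_{I,p}$ indexed by $|I|=q$ and $p\in S\cup\{\infty\}$, and vectors $f_1,\ldots,f_{\nu-1}\in\Z[\ii]^\nu$ such that
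\begin{enumerate}
\item[(a)] $|c_{I,p}|\ll n\log X$ and $\sum_{I,p}c_{I,p}\le-\eps n/(2d^2)$;
\item[(b)] $|Z_I(f_j)|\ll\e^{c_{I,\infty}}$, and $|Y_I(f_j)|_p,\ |Y_I(\overline{f_j})|_p\le\e^{c_{I,p}}$ for $p\in S$;
\item[(c)] the $f_j$ span a hyperplane defined over $\Q$, of height at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\ge1$ be the integer nearest to $(\theta/b)^n$. Put
$$
M_0=\e^{\eps n}\bigl(Y_0-(\theta/b)^nY_1\bigr),\qquad M_j=Y_j\quad(1\le j\le d).
$$
Let $\lambda_0\le\cdots\le\lambda_d$ be the successive minima of $\Z^{d+1}$ for the norm $\max_j|M_j|$, attained at independent vectors $g_0,\ldots,g_d$. Every nonzero integer vector has norm at least $1$. Hence $\lambda_0=1$, and we can take $g_0=(A,1,0,\ldots,0)$. Minkowski's theorem gives
\begin{equation}\label{Mink}
\lambda_0\cdots\lambda_d\asymp\e^{\eps n}|\Delta|^{1/2}.
\end{equation}
Therefore $\lambda_d\gg\e^{\eps n/d}$, and there is $k\in\{1,\ldots,d\}$ with
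\begin{equation}\label{gap}
\lambda_k\ge\lambda_k/\lambda_{k-1}\gg\e^{\eps n/d^2}.
\end{equation}

Take $q=d+1-k$ and $I_0=\{k,\ldots,d\}$. For sets $I,I'$ with $q$ elements we have $|M_I(g_{I'})|\le q!\,\lambda_{I'}$. The largest of the $\lambda_I$ is $\lambda_{I_0}$, and the next one is $\lambda_{I_0}\lambda_{k-1}/\lambda_k$. By Lemma \ref{Dav}, the span of the $g_I$ with $I\ne I_0$ has a basis $g'_1,\ldots,g'_{\nu-1}$ in $\Z[\ii]^\nu$ with $|M_I(g'_j)|\ll\mu_I$. Here $(\mu_I)$ is a rearrangement of $(\lambda_I)$ in which the largest term has been replaced by the next one.

Put $\tau_0=b^n$ and $\tau_j=\theta_j^n$ for $j\ge1$. The linear map $\phi$ defined by $Y_j\circ\phi=\tau_jY_j$ has an integer matrix. Moreover, $Z_j\circ\phi=\rho_jM_j$, where $\rho_0=\e^{-\eps n}\tau_0$ and $\rho_j=\tau_j$ for $j\ge1$. Set
$$
f_j=({\textstyle\bigwedge^q}\phi)(g'_j),\qquad c_{I,\infty}=\log(\mu_I|\rho_I|),\qquad c_{I,p}=\log|\tau_I|_p.
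$$
Then (b) holds, and so does the first part of (a). The number $\tau_0\cdots\tau_d$ is a rational integer composed of primes of $S$. Hence
$$
\sum_{I,p}c_{I,p}=\binom d{q-1}\bigl(\log(\lambda_0\cdots\lambda_d)-\eps n\bigr)+\log\frac{\lambda_{k-1}}{\lambda_k}\le-\frac{\eps n}{d^2}+O(\log X),
$$
which proves (a).

Let $T$ be the span of $g_0,\ldots,g_{k-1}$. Put $\Gamma=g_0\wedge\cdots\wedge g_{k-1}$ and $\Gamma'=(\bigwedge^k\phi)(\Gamma)$. The $f_j$ span the hyperplane $\{f:f\wedge\Gamma'=0\}$, whose height is $h(\Gamma')$.

We claim that $T$ does not contain $e_0=(1,0,\ldots,0)$. Otherwise $k\ge2$ and $\Gamma=e_0\wedge\Gamma_1$, where $\Gamma_1$ is a nonzero integer multivector in the last $d$ coordinates. For $J\subset\{1,\ldots,d\}$ with $k-1$ elements, we then have $M_{\{0\}\cup J}(\Gamma)=\e^{\eps n}Y_J(\Gamma_1)$. The $Y_J(\Gamma_1)$ are algebraic integers, not all zero, which conjugation permutes up to sign. One of them thus has modulus at least $1$, and $\lambda_0\cdots\lambda_{k-1}\gg\e^{\eps n}$. This contradicts \eqref{Mink} and \eqref{gap}.

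It follows that the restrictions of $Y_1,\ldots,Y_d$ span the dual of $T\otimes\C$. Choose a basis among them, indexed by a set $J$. Since $Y_0(g_0)\ne0$, we can replace some $j\in J$ by $0$ and obtain another basis, indexed by $J'$. Then
$$
\frac{Y_J(\Gamma')}{Y_{J'}(\Gamma')}=\Bigl(\frac{\theta_j}b\Bigr)^n\,\frac{Y_J(\Gamma)}{Y_{J'}(\Gamma)}\ne0,
$$
whence $nh(\theta/b)\le h(\Gamma')+h(\Gamma)+O(\log X)$. The coordinates of the $g_i$ are bounded by $B^n\lambda_dX^{O(1)}$, so $h(\Gamma)\ll n$ by \eqref{Mink}. Now (c) follows from \eqref{bigheight}.
\end{proof}

We also need Evertse's sharp form of Roth's lemma \cite[Lemma 26]{Ev96}; see also \cite[Proposition 12.1]{EF13}.

\begin{lemma}\label{Roth}
Let $m,\nu\ge2$ and $0<\delta\le1$. Let $r_1,\ldots,r_m$ be positive integers with $r_a/r_{a+1}\ge2m^2/\delta$ for $a<m$. Let $P$ be a nonzero integer polynomial in $m$ blocks of $\nu$ variables, homogeneous of degree $r_a$ in the $a$-th block, and let $H_2(P)$ be the Euclidean norm of its vector of coefficients. Let $V_1,\ldots,V_m$ be hyperplanes of $\overline\Q^{\,\nu}$, each with a given basis, such that
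$$
r_ah(V_a)\ge(\nu-1)(3m^2/\delta)^m\bigl(r_1+\cdots+r_m+\log H_2(P)\bigr),\quad1\le a\le m.
$$
Then some partial derivative of $P$, of total order $i_a$ in the $a$-th block with $\sum_ai_a/r_a\le2m\delta$, is nonzero at a point $(x_1,\ldots,x_m)$, where $x_a$ is a linear combination of the given basis of $V_a$ with integer coefficients of absolute value at most $\lceil\nu/\delta\rceil$.
\end{lemma}

\begin{proposition}\label{Long}
Let $b'$ be a positive integer, $y\ge\log X$ and $\Omega=\exp(y^9)$. Consider the exceptional pairs $(b,n)$ which satisfy \eqref{bigheight} and for which $b/b'$ is a $y$-smooth integer. All their exponents $n$ lie in a union of $O(y^8)$ intervals of the form $[x,\Omega x)$.
\end{proposition}

\begin{proof}
We may assume that $b'\le BX$. Let $S$ be the set of primes which are at most $y$ or divide $b'\,\Norm(\theta)$, so that $|S|\ll y$. Put $m=\lceil y^8\rceil$ and suppose that $dm$ intervals do not suffice. Then we can select successively $dm$ pairs such that the first exponent, and the ratio of any two consecutive exponents, are at least $\Omega$. Lemma \ref{Hyp} gives the same $q$ for $m$ of them. Let $n_1<\cdots<n_m$ be their exponents, and let $c^{(a)}_{I,p}$ and $f^{(a)}_j$ be the corresponding data. Put
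$$
D=n_1\cdots n_m,\qquad r_a=D/n_a,\qquad R=r_1+\cdots+r_m\le2D/\Omega.
$$

Consider the tuples $\mathbf j=(j_{a,I})$ of non-negative integers with $\sum_Ij_{a,I}=r_a$ for every $a$. There are at most $\nu^R$ of them. For $p\in S\cup\{\infty\}$, set
$$
w_p(\mathbf j)=\sum_{a,I}j_{a,I}\,c^{(a)}_{I,p},\qquad\overline w_p=\sum_{a,I}\frac{r_a}\nu\,c^{(a)}_{I,p}.
$$
By Lemma \ref{Hyp} (a), we have
\begin{equation}\label{mean}
\sum_p\overline w_p\le-\frac{\eps mD}{2d^2\nu}.
\end{equation}
If $\mathbf j$ is chosen uniformly at random, then $w_p(\mathbf j)$ has mean $\overline w_p$ and is a sum of $m$ independent variables, each of which is $O(Dy)$. Call $\mathbf j$ \emph{heavy at} $p$ if $w_p(\mathbf j)>\overline w_p+mDy^{-2}$. By Chebyshev's inequality, the proportion of such tuples is $\ll y^6/m\le y^{-2}$.

A polynomial $P$ on $(\Z^\nu)^m$, homogeneous of degree $r_a$ in the $a$-th block, can be expanded in the monomials $Y^{\mathbf j}=\prod_{a,I}Y_I(x_a)^{j_{a,I}}$, and also in the analogous monomials $Z^{\mathbf j}$. We require that the coefficient of $Y^{\mathbf j}$ vanish when $\mathbf j$ is heavy at some $p\in S$, and that the coefficient of $Z^{\mathbf j}$ vanish when $\mathbf j$ is heavy at $\infty$. The number of these linear conditions is $O(1/y)$ times the number of coefficients of $P$, and they are defined over a field of degree at most $d!$. The standard coordinates of $\Z^\nu$, multiplied by $\Delta^d$, are linear combinations of the $Y_I$, and of the $Z_I$, whose coefficients are algebraic integers with all conjugates bounded by $X^{O(1)}$. Hence the conditions have height $O(R\log X)$. By Lemma \ref{Siegel}, they are satisfied by a nonzero integer polynomial $P$ with $\log H_2(P)\ll R\log X$.

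We apply Lemma \ref{Roth} with $\delta=y^{-3}$ and the bases $(f^{(a)}_j)_j$. Its hypotheses hold, since $r_a/r_{a+1}\ge\Omega$, since $r_ah(V_a)\ge D\ge R\Omega/2$ by Lemma \ref{Hyp} (c), and since $(3m^2/\delta)^m\le\exp(O(y^8\log y))$. Let $Q$ be the derivative it provides, divided by the usual factorials, and let $\Xi\ne0$ be the value of $Q$ at the point it provides. Then $Q$ has integer coefficients bounded by $X^{O(R)}$, and $\Xi\in\Z[\ii]$.

In either expansion, every monomial of $Q$ comes from a monomial of $P$ by lowering the degree in the $a$-th block by $i_a$. This changes $w_p$ by
$$
O\Bigl(y\sum_ai_an_a\Bigr)=O(yDm\delta)=O(mDy^{-2}).
$$
The coefficients of $Q$ in these expansions have modulus at most $X^{O(R)}$ and $p$-adic absolute value at most $|\Delta|_p^{-dR}\le X^{O(R)}$. As $R\log(Xy)\ll mDy^{-2}$, Lemma \ref{Hyp} (b) gives
$$
\log|\Xi\overline\Xi|\le2\overline w_\infty+O(mDy^{-2}),\qquad\log|\Xi\overline\Xi|_p\le2\overline w_p+O(mDy^{-2})\quad(p\in S).
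$$
Since $\Xi\overline\Xi$ is a positive integer, the sum of the left hand sides is non-negative. Thus $\sum_p\overline w_p\ge-O(mD/y)$, which contradicts \eqref{mean} when $X$ is large.
\end{proof}

The next lemma provides the factorisations $b=b'u$ to which both propositions apply.

\begin{lemma}\label{Smooth}
Let $k\ge2$ be an integer. There is $c=c(k)>0$ such that, for $x\ge3$, all but $O_k(x(\log x)^{-c})$ positive integers $b\le x$ have a divisor $u\ge(\log x)^k$ which is $u^{1/k}$-smooth.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Put $z=\exp\sqrt{\log x}$ and $y_j=(\log x)^{2^j}$ for $j\ge0$. There are $\gg\log\log x$ intervals $(y_j,y_j^2]$ contained in $[1,z]$. If $b$ has $2k$ distinct prime factors in one of them, then their product is a suitable $u$. Otherwise, call $b$ \emph{poor}.

Let $b_1$ be the largest $z$-smooth divisor of $b$. Since $\sum_{b\le x}\log b_1\ll x\log z$, only $O(x/\sqrt{\log x})$ integers $b\le x$ have $b_1>\sqrt x$. By the upper bound sieve, a given $b_1\le\sqrt x$ arises from $O(x\,\omega(b_1))$ integers $b\le x$, where $\omega(b_1)=b_1^{-1}\prod_{p\le z}(1-1/p)$.

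The weights $\omega(b_1)$ form a probability measure on the $z$-smooth integers, for which the events $p\mid b_1$ are independent and have probability $1/p$. By Mertens' theorem, each of our intervals splits into $2k$ parts on each of which $\sum1/p\ge1/(4k)$. The interval therefore contains $2k$ prime factors of $b_1$ with probability at least $(1-\e^{-1/(4k)})^{2k}$. By independence, $b_1$ is poor with probability at most $(\log x)^{-c}$, for some $c=c(k)>0$.
\end{proof}

Small exponents are handled by uniform distribution.

\begin{lemma}\label{Small}
There is $c_4>0$ such that, for $1\le n\le c_3\log X$, the number of $b$ for which $(b,n)$ is exceptional is $O(X\e^{-\eps n}+X^{1-c_4})$.
\end{lemma}

\begin{proof}
Put $f(t)=(\theta/t)^n$ for $X\le t\le\theta$, and $\delta=\min\{\e^{-\eps n},1/2\}$. For an integer $A\ge1$, the condition $|f(t)-A|\le\delta$ defines an interval of length $\ll\delta Xn^{-1}A^{-1-1/n}$. Summing over $A$, we see that the range $f(b)\le X^{1/2}$ contributes $O(\delta X+X^{1/2})$.

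The remaining range is a union of $O(\log X)$ disjoint intervals $\mathcal I$, on each of which $F<f\le2F$ for some $F$ with $X^{1/2}\le F\le X^{O(1)}$. Given an integer $j$ with $1\le j\le X$, define the integer $k$ by $X^{-3/2}\le jFX^{-k}<X^{-1/2}$. Then $2\le k\ll1$. On $\mathcal I$ we have $|jf^{(k)}|\asymp\lambda$, where $\lambda=jF(n/X)^k$ lies between $X^{-3/2}$ and $X^{-1/3}$. Van der Corput's estimate \cite[Theorems 5.9 and 5.13]{Ti86} gives
$$
\sum_{b\in\mathcal I}\e^{2\pi\ii jf(b)}\ll X\lambda^{1/(2^k-2)}+X^{1-2^{2-k}}\lambda^{-1/(2^k-2)}\ll X^{1-2c_4},
$$
for some $c_4$ with $0<c_4<1/2$. By the Erd\H os--Tur\'an inequality, $\mathcal I$ contributes at most $2\delta|\mathcal I|+O(X^{1-2c_4}\log X)$. It remains to sum over $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Quant}]
By Lemma \ref{Small}, the exponents $n$ with $N\le n\le c_3\log X$ exclude $O(X\e^{-\eps N}+X^{1-c_4}\log X)$ values of $b$. We now count the $b$ for which $(b,n)$ is exceptional for some $n\ge c_3\log X$.

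If $b$ and $b_0$ both violate \eqref{bigheight}, then $h(b/b_0)<\frac14\log X$. Hence at most $X^{1/2}$ integers violate \eqref{bigheight}, and we discard them. We also discard the exceptions in Lemma \ref{Smooth}, applied with $x=BX$ and $k=\lceil40/\kappa\rceil$. Every remaining $b$ can be written $b=b'u$ with $U<u\le2U$, where $U$ is a power of $2$ and $u$ is $y$-smooth for
$$
y=(2U)^{1/k}\ge\log X.
$$

Fix $U$ and $b'$. By Proposition \ref{Long}, the exponents that occur are covered by $O(y^8\log\Omega\,\log X)=O(y^{18})$ intervals $[n,(1+\kappa/\log X)n]$ with integers $n\ge c_3\log X$. The interval $(U,2U]$ is covered by $O(U^{1-\kappa})$ intervals $(E,E+E^\kappa]$ with integers $E\ge U\ge c_3$. By Proposition \ref{Short}, the number of possible $u$ is
$$
\ll y^{18}U^{1-\kappa}\ll U^{1-\kappa/2}.
$$
There are at most $BX/U$ values of $b'$. Summing over the powers of $2$ with $2U\ge(\log X)^k$, we find $O(X(\log X)^{-20})$ values of $b$. This proves the theorem.
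\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Here the implied constants depend only on $d$. Put $s=d(d+1)/2$. There are $O(H^s)$ algebraic integers $\theta$ of degree $d$ whose conjugates have modulus at most $H$.

We check that there are $\gg H^{s+1}$ numbers $\alpha$ as in the statement. Consider the polynomials $T^d-t_1T^{d-1}-\cdots-t_d$, where the $t_j$ are even integers, $4\nmid t_d$, $H/2\le t_1\le3H/4$, and $|t_j|\le(H/20)^j$ for $j\ge2$. Such a polynomial is irreducible, all its roots have modulus less than $H$, and it has a real root $\theta>H/4$. If $b\le H/4$ is a positive integer coprime with the trace $t_1$, then $\theta/b$ exceeds $1$ and has denominator exactly $b$. This gives $\gg H^{s+1}$ distinct numbers.

Let $0<\omega\le1/2$ and fix a numerator $\theta$. At most $2\omega H+1$ positive integers $b$ satisfy $b<\omega H$ or $1<\theta/b<1+\omega$. To the other $b<\theta$ we apply Theorem \ref{Quant} with $X=\omega H$, $B=1/\omega$, $N=n_0$, and with $\min\{1,\eps\log(1+\omega)\}$ in place of $\eps$. If $n_0$ and $H$ are large in terms of $d,\eps,\omega$, then the required inequality holds for all but $\omega H$ of them. The proportion of exceptions is thus $O(\omega)$, and we choose $\omega$ small in terms of $d$ and $\eta$.
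\end{proof}

For Theorem \ref{Units} we use the following standard consequence of Baker's theory of linear forms in logarithms; see \cite[Section 4.2]{EvGy15}.

\begin{lemma}\label{Baker}
Let $\mathcal G$ be a finitely generated multiplicative group of complex algebraic numbers. There is an effectively computable $c=c(\mathcal G)$ such that $|\gamma-1|\ge(2+h(\gamma))^{-c}$ for every $\gamma\ne1$ in $\mathcal G$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Units}]
The constants now depend only on $\alpha$, and $n$ is large. Let $A$ be the integer nearest to $\alpha^n$.

(i) As in \cite{Bu22}, we use the integer polynomial $f_n(T)=a_d^n\prod_i(T-\alpha_i^n)$, which satisfies
$$
|f_n(A)|\le3^{d-1}C(\alpha)^n\,\|\alpha^n\|.
$$
The new point is that $A$ divides $f_n(A)-f_n(0)$, while $|f_n(0)|=|a_0|^n$. If $f_n(A)\ne f_n(0)$, then $|f_n(A)|\ge A-|a_0|^n\ge\alpha^n/3$, and we are done.

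Assume that $f_n(A)=f_n(0)$. Let $S$ be the set of places of $\Q(\alpha_1,\ldots,\alpha_d)$ which are infinite or divide $a_0a_d$. The numbers $A-\alpha_i^n$ are $S$-integers with product $\pm(a_0/a_d)^n$. They are thus $S$-units, of height $O(n)$. If $|\alpha_i|>\alpha$ for some $i$, then the $S$-unit $1-A/\alpha_i^n$ contradicts Lemma \ref{Baker}. Hence $\alpha$ has maximal modulus among its conjugates, and $C(\alpha)=a_d\alpha^{d-1}$.

Let $s$ be the number of conjugates of modulus less than $\alpha$. We have $s\ge1$, because $|a_0|<\alpha$. Boyd \cite{Boyd94} proved that, when an irreducible polynomial has a positive root of maximal modulus, the number of its roots of that modulus divides its degree. So $d-s$ divides $d$, and $s\ge2$ since $d\ge3$. For each of these $s$ conjugates, the $S$-unit $(A-\alpha_i^n)/\alpha^n$ is exponentially close to $1$. By Lemma \ref{Baker} it equals $1$, so that $|\alpha_i|^n=\|\alpha^n\|$. We conclude that
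$$
1\le|a_0|^n=a_d^n\,\alpha^{(d-s)n}\|\alpha^n\|^s\le\bigl(C(\alpha)/\alpha\bigr)^n\|\alpha^n\|.
$$

(ii) Write $d=2g$. The conjugates of $\alpha$ are $\alpha$, $1/\alpha$ and $2g-2$ numbers $\beta_i$ of modulus $1$. Put
$$
\delta=\alpha^{(g-2)n}\|\alpha^n\|+\alpha^{-n},\qquad s_j=\sum_i\beta_i^{jn}.
$$
For $1\le j\le g-1$ we have $|\alpha^{jn}-A^j|\ll\delta$. As the trace of $\alpha^{jn}$ is an integer, this gives $\|s_j\|\ll\delta$.

The polynomial $\prod_i(T-\beta_i^n)$ is reciprocal of degree $2g-2$. By Newton's identities, its coefficients are fixed rational polynomials in $s_1,\ldots,s_{g-1}$. Replace each $s_j$ by the nearest integer, which lies in $[-d,d]$. We obtain a monic reciprocal polynomial $G\in\Q[T]$, from a finite set depending only on $d$, such that $|G(\beta_1^n)|\ll\delta$.

Since $\beta_1$ is not a root of unity, a comparison of heights shows that $\beta_1^n$ is not a root of $G$. Lemma \ref{Baker}, applied to the group generated by $\beta_1$ and the roots of $G$, gives $|G(\beta_1^n)|\ge n^{-O(1)}$. Hence $\delta\ge n^{-O(1)}$, and (ii) follows.
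\end{proof}

\end{document}
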